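\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

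\title[Universal invariant measures without minimality]{Universal invariant
measures on the Cantor space without minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Niemiec proved that the universal invariant probability measure of a minimal
homeomorphism of the Cantor space is homogeneous, and that its automorphism group
is the closure of the full group. We determine exactly when this conclusion holds,
with a fully supported measure, for an arbitrary action of a countable amenable
group. The action need not be minimal or free, and it may have finite orbits. Two
conditions are necessary and sufficient: the universal measure determines the
infinite invariant measures too, and the groups generated by its values on open
invariant sets respect intersections. With no condition on the action, the closure
of the full group is the stabiliser of the clopen values of all invariant
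measures, finite and infinite. Homogeneity fails for the full shift, for
a transitive subshift with three ergodic measures, and for a minimal uniquely
ergodic action of a non-amenable group. We also show that the automorphism group
of a supersolid probability measure need not be the closure of the full group of
any minimal homeomorphism.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The full group \([h]\) of a minimal homeomorphism \(h\) of the Cantor space is
governed by the invariant probability measures of \(h\). By a theorem of Glasner
and Weiss \cite{GW}, two clopen sets on which all these measures agree are carried
onto each other by a member of \([h]\). The closure \(\overline{[h]}\) is
the group of homeomorphisms preserving all of them \cite{GPS}. Niemiec
\cite[Theorem~A]{N} condensed the whole simplex into one measure. An invariant
probability measure \(m\) is called \emph{universal} if, on clopen sets, every
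invariant probability measure is the composition of \(m\) with a \(\Q\)-linear
map. Such a measure exists, uniquely up to a \(\Q\)-linear isomorphism, for any
group of homeomorphisms that has an invariant probability measure
\cite[Theorem~7.2]{N}. For minimal \(h\), Niemiec showed that \(m\) is
homogeneous, that \(\Aut(m) = \overline{[h]}\), and that \(m\) is good in
the sense of Akin \cite{Akin} exactly when \(h\) is uniquely ergodic.

Recently Glasner and Liu \cite{GL} proved that a minimal Cantor action of
a countable amenable group has the same invariant probability measures as some
minimal homeomorphism (see \cite{Gl,ET,LMW} for related work). So the universal
measure of such an action is homogeneous as well. Their comparison theorem, which
concerns strict inequalities between measures, does not require minimality.
Homogeneity concerns equalities, and their results on equalities do require it.

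Our aim is to remove minimality. It cannot simply be deleted from the statement,
so we find the exact substitute for it. For a group \(H\) of homeomorphisms, let
\(\M(H)\) be the set of all \(H\)-invariant finitely additive measures on
the clopen sets with values in \([0,\infty]\). For an open set \(U\), let
\(G(U) \subset \R\) be the additive group generated by the numbers \(m(A)\), where
\(A\) runs over the clopen subsets of \(U\).

\begin{thmx}[Theorems~\ref{thm:closure} and \ref{thm:main},
Proposition~\ref{pro:good}]\label{thm:A}
Let \(H\) be any countable amenable group of homeomorphisms of the Cantor space,
and let \(m\) be a universal \(H\)-invariant probability measure.
\begin{enumerate}[\upshape(A)]
\item A homeomorphism \(g\) lies in the closure of the full group \([H]\) if and
 only if \(\nu(gA) = \nu(A)\) for all \(\nu \in \M(H)\) and all clopen \(A\).
\item The measure \(m\) is full, homogeneous and satisfies \(\Aut(m) =
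 \overline{[H]}\) if and only if both of the following hold:
 \begin{itemize}
 \item[\upshape(U1)] if \(A,B\) are clopen and \(m(A) = m(B)\), then \(\nu(A) =
  \nu(B)\) for every \(\nu \in \M(H)\);
 \item[\upshape(U2)] \(G(U \cap V) = G(U) \cap G(V)\) for all open
  \(H\)-invariant sets \(U\) and \(V\).
 \end{itemize}
\item Condition \textup{(U1)} alone implies \(\Aut(m) = \overline{[H]}\). So,
 under \textup{(U1)}, \(m\) is homogeneous if and only if \textup{(U2)} holds.
\item The measure \(m\) is good if and only if the action is minimal and uniquely
 ergodic.
\end{enumerate}
\end{thmx}

For a minimal action (U1) and (U2) are trivial: an invariant measure that is
finite on one non-empty clopen set is finite, and there are only two open
invariant sets. Thus Theorem~\ref{thm:A} contains Niemiec's theorem and its
extension to minimal amenable actions. The following results give applications
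and show that no hypothesis can be discarded.
\begin{itemize}
\item Corollary~\ref{cor:ap}: the conclusion of (B) holds for all pointwise almost
 periodic actions of finitely generated amenable groups. It also holds for some
 transitive non-minimal subshifts (Remark~\ref{rem:chain}).
\item Corollary~\ref{cor:thin}: the invariant measure of every uniquely ergodic
 Cantor action of a countable amenable group is homogeneous.
\item Example~\ref{exm:shift}: the universal measure of the full shift is not
 homogeneous.
\item Example~\ref{exm:three}: there is a transitive subshift with three ergodic
 measures for which (U1) holds and (U2) fails. So \(\Aut(m) = \overline{[h]}\),
 but \(m\) is not homogeneous.
\item Theorem~\ref{thm:nonamenable}: without amenability, (B) and (D) fail even
 for minimal uniquely ergodic actions. Together with
 Proposition~\ref{pro:converse}, this responds to \cite[Problem~7.12]{N}, which
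 asks when the automorphism group of a supersolid measure has the form
 \(\overline{[h]}\) with \(h\) minimal.
\end{itemize}
We do not obtain a criterion for homogeneity by itself when (U1) fails. In that
case both behaviours occur.

Section~\ref{sec:comp} derives a comparison principle inside an open invariant set
from a theorem of Glasner and Liu. Section~\ref{sec:orbit} uses it to construct
orbit-preserving homeomorphisms and proves (A). The remaining parts of
Theorem~\ref{thm:A} are proved in Section~\ref{sec:homo}. The two subshifts are
described in Section~\ref{sec:examples}. Section~\ref{sec:super} treats
non-amenable groups and ends with two problems.

\subsection*{Notation and terminology}
We put \(\N = \{0,1,2,\ldots\}\). Throughout, \(X\) is a non-empty compact
zero-dimensional metric space, assumed to be the Cantor space only where we say
so, and \(\B\) is its algebra of clopen sets. A clopen set is \emph{proper} if it
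differs from \(\varnothing\) and \(X\). The group \(\Homeo(X)\) has the uniform
topology. A basic neighbourhood of \(g\) consists of all \(g'\) with \(g'A = gA\)
for each member \(A\) of a given clopen partition.

Except in Section~\ref{sec:super}, \(H \subset \Homeo(X)\) is a countable group
that is amenable as a discrete group. ``Invariant'' refers to \(H\), and \(HA =
\bigcup_{s \in H} sA\). The \emph{full group} \([H]\) consists of
the homeomorphisms \(g\) with \(g(x) \in Hx\) for all \(x\). For \(f \in C(X,\Z)\)
we write \(f^{\pm} = \max(\pm f,0)\) and \(\supp f = \{f \neq 0\}\). For an open
set \(U\) we put \(C(U) = \{f \in C(X,\Z)\colon \supp f \subset U\}\).

If \(\nu \in \M(H)\) is finite on \(P \in \B\), then it is finite on all clopen
subsets of \(HP\), so it determines an invariant Radon measure on \(HP\). Integrals
are denoted by \(\nu(f)\). The counting measure of each orbit belongs to
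\(\M(H)\). Therefore
\begin{equation}\label{eqn:sat}
\nu(A) = \nu(B) \text{ for all } \nu \in \M(H) \implies HA = HB
\qquad (A,B \in \B).
\end{equation}

For a measure \(\mu\) on \(\B\), \(\Aut(\mu)\) is the closed group of
homeomorphisms preserving its values. A probability measure \(\mu\) is \emph{full}
if it is positive on non-empty clopen sets. It is \emph{homogeneous} if any two
proper clopen sets of equal measure lie in one \(\Aut(\mu)\)-orbit, and
\emph{supersolid} if in addition \(\Aut(\mu)\) acts minimally. It is \emph{good}
if it is full and, whenever \(A,B \in \B\) and \(\mu(A) < \mu(B)\), some clopen
subset of \(B\) has measure \(\mu(A)\).

An invariant probability measure \(m\) is universal precisely when
\begin{equation}\label{eqn:univ}
m(f) = 0 \implies \mu(f) = 0
\qquad (f \in C(X,\Z),\ \mu \in \M(H) \text{ finite}).
\end{equation}
Since \(C(X,\Z)\) is countable, the Baire theorem shows that a generic invariant
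probability measure is universal. We fix one and call it \(m\). Note that \(G(U) =
\{m(f)\colon f \in C(U)\}\).

\section{Comparison inside open invariant sets}\label{sec:comp}

Functions \(f,g \in C(X,\N)\) are \emph{equidecomposable} if there are a finite
set \(S \subset H\) and functions \(k_s \in C(X,\N)\) with
\[f = \sum_{s \in S} k_s \qquad \text{and} \qquad
g = \sum_{s \in S} k_s \circ s^{-1}.\]
The equivalence classes \(\tau(f)\) form a commutative monoid \(T\), the \emph{type
semigroup}. We abbreviate \(\tau(\one_A)\) to \(\tau(A)\). We write \(x \leq y\)
if \(y = x+z\) for some \(z \in T\), and \(x \propto y\) if \(x \leq ny\) for some
\(n\). The following facts are standard (see \cite{Mel}).
\begin{itemize}
\item If \(\tau(f) = x+y\), then \(f = f_1+f_2\) with \(\tau(f_1) = x\) and
 \(\tau(f_2) = y\).
\item \(T\) has \emph{refinement}: if \(a_1+a_2 = b_1+b_2\), there are \(c_{ij}\)
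 with \(a_i = c_{i1}+c_{i2}\) and \(b_j = c_{1j}+c_{2j}\). In particular, if \(x
 \leq y+z\), then \(x = e+x'\) and \(y = e+y'\) with \(x' \leq z\).
\item \(\tau(A) = \tau(B)\) iff some homeomorphism \(A \to B\) agrees with members
 of \(H\) on the pieces of a finite clopen partition.
\item \(\tau(f) \propto \tau(P)\) iff \(\supp f \subset HP\).
\item The members of \(\M(H)\) correspond to the monoid homomorphisms \(T \to
 [0,\infty]\).
\end{itemize}
We shall use two further results from the literature.

\begin{theorem}\label{thm:known}
Let \(a,b \in T\).
\begin{enumerate}[\upshape(A)]
\item \textup{\cite[Theorem~B]{GL}} If \(3a \leq 2b\), then \(a \leq b\).
\item \textup{\cite[Proposition~2.1]{OPR}} If \(a \propto b\) and \(\nu(a) < 1\)
 for all \(\nu \in \M(H)\) with \(\nu(b) = 1\), then \((k+1)a \leq kb\) for some
 \(k \geq 1\).
\end{enumerate}
\end{theorem}

Part (A) is stated in \cite{GL} for infinite groups. For finite \(H\), let \(H
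\times \Z\) act through \(H\). Part (B) is a general fact on positively ordered
semigroups, applied to the antisymmetrisation of \(T\). Iterating (A), we see that
\(3^k a \leq 2^k b\) implies \(a \leq b\). Hence
\begin{equation}\label{eqn:absorb}
\text{for each } c \geq 1 \text{ there is } M \geq 1 \text{ such that }
Ma \leq cb \implies a \leq b \quad (a,b \in T).
\end{equation}

The goal of this section is the next proposition. It starts from a weak inequality
and produces an error which leaves part of a prescribed set \(P\) unused in every
orbit meeting \(P\).

\begin{proposition}\label{pro:comp}
Let \(P \in \B\) and \(x,y \propto \tau(P)\). Suppose that \(\nu(x) \leq \nu(y)\)
for all \(\nu \in \M(H)\) with \(\nu(P) < \infty\). Then there is a clopen set
\(P' \subset P\) such that \(HP' = HP\) and \(x \leq y+\tau(P \setminus P')\).
\end{proposition}

The idea of leaving a remainder with many disjoint copies and absorbing it by
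\eqref{eqn:absorb} is taken from the proof of \cite[Theorem~A]{GL}. Three lemmas
come first. The first is a familiar property of refinement monoids (cf.\
\cite{W}).

\begin{lemma}\label{lem:hotel}
If \(a+c \leq b+c\) and \(M \geq 1\), then \(a \leq b+s\) for some \(s \in T\)
with \(Ms \leq c\).
\end{lemma}
\begin{proof}
Start with \((a_0,b_0,c_0) = (a,b,c)\). If \(a_j+c_j \leq b_j+c_j\), write
\(a_j+(c_j+d) = b_j+c_j\) and refine:
\[a_j = u_j+a_{j+1}, \quad b_j = u_j+b_{j+1}, \quad c_j = a_{j+1}+c_{j+1}, \quad
c_j+d = b_{j+1}+c_{j+1}.\]
Then \(a_{j+1}+c_{j+1} \leq b_{j+1}+c_{j+1}\), so we may continue. We get \(a \leq
b+a_M\) and \(Ma_M \leq a_1+\dots+a_M \leq c\).
\end{proof}

\begin{lemma}\label{lem:greedy}
\begin{enumerate}[\upshape(A)]
\item Let \(f,g \in C(X,\N)\) and let \(S \subset H\) be finite. There are \(f'
 \leq f\) and \(g' \leq g\) in \(C(X,\N)\) such that \(\tau(f-f') = \tau(g-g')\)
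 and \(f' \cdot (g' \circ s) = 0\) for all \(s \in S\).
\item If \(nx \leq ny+z\) with \(n \geq 1\), then \(x = e+x'\) and \(y = e+y'\)
 for some \(e,x',y' \in T\) with \(nx' \leq ne+z\).
\end{enumerate}
\end{lemma}
\begin{proof}
(A) Go through the elements \(s \in S\) one by one. At each step put \(k =
\min(f,g \circ s)\) and replace \((f,g)\) by \((f-k,g-k \circ s^{-1})\).

(B) Let \(x,y,z\) be the types of \(f,g,\zeta\). Write \(nf = \sum_{s \in S} k_s\)
with \(\sum_s k_s \circ s^{-1} \leq ng+\zeta\). Apply (A) with this \(S\), and put
\(e = \tau(f-f')\), \(x' = \tau(f')\), \(y' = \tau(g')\) and \(D = \supp f'\).
The function \(k = \sum_s (k_s\one_D) \circ s^{-1}\) is at most \(ng+\zeta\), and
\(g'\) vanishes on its support. So \(k \leq n(g-g')+\zeta\), and therefore \(nx'
\leq \tau(nf\one_D) = \tau(k) \leq ne+z\).
\end{proof}

\begin{lemma}\label{lem:divide}
Let \(n \geq 1\).
\begin{enumerate}[\upshape(A)]
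\item If \(nx \leq ny+z\) and \(L \geq 1\), there is \(r \in T\) with \(x \leq
 y+r\) and \(Lnr \leq Lz+(n+1)x\).
\item If \(3na \leq nb\), then \(a \leq b\).
\end{enumerate}
\end{lemma}
\begin{proof}
(A) Let \(M\) be given by \eqref{eqn:absorb} for \(c = Ln\). Put \(x_0 = x\) and
\(y_0 = y\). Suppose that \(x = d+x_{j-1}\) and \(y = d+y_{j-1}\), where \(d =
e_1+\dots+e_{j-1}\). Then \(nx_{j-1}+nd \leq (ny_{j-1}+z)+nd\).
Lemma~\ref{lem:hotel} gives \(s_j\) with
\[nx_{j-1} \leq ny_{j-1}+z+s_j \qquad \text{and} \qquad Ms_j \leq nd \leq nx.\]
By Lemma~\ref{lem:greedy}(B) we can write \(x_{j-1} = e_j+x_j\) and \(y_{j-1} =
e_j+y_j\) with \(nx_j \leq ne_j+z+s_j\).

After \(L\) steps put \(r = x_L\) and \(s = s_1+\dots+s_L\). Then \(x \leq y+r\).
Since \(Ms \leq Lnx\), we have \(s \leq x\). As \(r \leq x_j\) for all \(j\),
summation over \(j\) gives \(Lnr \leq nx+Lz+s \leq Lz+(n+1)x\).

(B) Let \(L\) be the constant in \eqref{eqn:absorb} for \(c = n(n+1)\), and apply
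(A) with \((x,y,z) = (3a,b,0)\). We obtain \(3a \leq b+r\) and \(Lr \leq 3(n+1)a
\leq n(n+1)b\). Hence \(r \leq b\), so \(3a \leq 2b\) and \(a \leq b\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:comp}]
Put \(p = \tau(P)\). If \(\nu(12y+p) = 1\), then \(0 < \nu(p) < \infty\), because
\(y \propto p\). Consequently \(\nu(12x) < 1\). By Theorem~\ref{thm:known}(B),
\[12kx \leq 12ky+kp\]
for some \(k \geq 1\). Choose \(L \geq 1\) with \((12k+1)x \leq Lkp\).
Lemma~\ref{lem:divide}(A) gives \(r\) with \(x \leq y+r\) and \(12Lkr \leq 2Lkp\).
Lemma~\ref{lem:divide}(B), with \(n = 2Lk\) and \(a = 2r\), now shows that \(2r
\leq p\). So there is a clopen \(P' \subset P\) with \(\tau(P \setminus P') = r
\leq \tau(P')\). The last inequality gives \(HP' = HP\).
\end{proof}

We will use the proposition in a two-sided form.

\begin{corollary}\label{cor:two}
Let \(P,A,B \in \B\) satisfy \(P \subset A \cap B\) and \(A \cup B \subset HP\),
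and let \(x,y \propto \tau(P)\). Suppose that
\[-\nu(B \setminus P) \leq \nu(x)-\nu(y) \leq \nu(A \setminus P)\]
for all \(\nu \in \M(H)\) with \(\nu(P) < \infty\). Then there are \(e \in T\) and
clopen sets \(P' \subset P\), \(C \subset A \setminus P'\) and \(D \subset B
\setminus P'\) such that
\[HP' = HP, \qquad x = e+\tau(C), \qquad y = e+\tau(D).\]
\end{corollary}
\begin{proof}
Apply Proposition~\ref{pro:comp} to \(x\) and \(y+\tau(A \setminus P)\). We get
\(P'' \subset P\) with \(HP'' = HP\) and \(x \leq y+\tau(A \setminus P'')\). Write
\(x = e_1+x_1\) and \(y = e_1+y_1\) with \(x_1 \leq \tau(A \setminus P'')\).

A measure \(\nu\) that is finite on \(P''\) is finite on \(P\), and so on \(e_1\).
Hence it satisfies \(\nu(y_1) \leq \nu(x_1)+\nu(B \setminus P'')\). A second
application of the proposition gives \(P' \subset P''\) with \(HP' = HP\) and
\(y_1 \leq x_1+\tau(B \setminus P')\). Write \(y_1 = e_2+y_2\) and \(x_1 =
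e_2+x_2\) with \(y_2 \leq \tau(B \setminus P')\). Also \(x_2 \leq \tau(A \setminus
P')\). Take \(e = e_1+e_2\) and choose \(C\) and \(D\) of types \(x_2\) and
\(y_2\).
\end{proof}

\section{Closures of full groups}\label{sec:orbit}

Parts (A) and (B) of Theorem~\ref{thm:A} will both follow from one statement about
the objects defined next.

\begin{definition}\label{def:local}
A \emph{local family} assigns to each open invariant set \(U\) a subgroup \(J(U)\)
of \(C(U)\) so that:
\begin{enumerate}[(J1)]
\item \(f-g \in J(U)\) whenever \(f,g \in C(U)\) are non-negative and \(\tau(f) =
 \tau(g)\);
\item \(\nu(f) = 0\) whenever \(f \in J(U)\) and \(\nu \in \M(H)\) is finite on
 all clopen subsets of \(U\);
\item \(J(U \cup V) \subset J(U)+J(V)\) for all open invariant \(U\) and \(V\).
\end{enumerate}
A \emph{frame} for \(J\) is a triple \((A,B,P)\) of clopen sets with \(P \subset A
\cap B\), \(A \cup B \subset HP\) and \(\one_A-\one_B \in J(HP)\).
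\end{definition}

\begin{theorem}\label{thm:orbit}
Let \(J\) be a local family, and let \(A,B \in \B\) satisfy \(HA = HB\) and
\(\one_A-\one_B \in J(HA)\). Then there is a homeomorphism \(g\colon A \to B\)
with \(g(x) \in Hx\) for all \(x \in A\).
\end{theorem}

The model for the proof is \cite[Proposition~2.6]{GW}, where larger and larger
parts of \(A\) and \(B\) are matched until a single point is left on each side.
Without minimality the unmatched parts shrink to a closed set, which may be
infinite. To get continuity there, they have to be cut into small pieces that are
balanced separately. This is the purpose of (J3) and of the first lemma.

\begin{lemma}\label{lem:split}
For a frame \((A,B,P)\) and \(\varepsilon > 0\) there are finitely many frames
\((A_i,B_i,P_i)\) such that \(A = \bigsqcup A_i\), \(B = \bigsqcup B_i\), and each
\(P_i\) is a subset of \(P\) of diameter less than \(\varepsilon\).
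\end{lemma}
\begin{proof}
By induction on the size of a fine clopen partition of \(P\), it suffices to prove
the following. If \(P = P_1 \sqcup P_2\), then there are frames
\((A_1',B_1',P_1')\) and \((A_2',B_2',P_2)\) with \(A = A_1' \sqcup A_2'\), \(B =
B_1' \sqcup B_2'\) and \(P_1' \subset P_1\).

Put \(U_i = HP_i\). Choose clopen partitions \(A = A_1 \sqcup A_2\) and \(B = B_1
\sqcup B_2\) with \(P_i \subset A_i \cap B_i\) and \(A_i \cup B_i \subset U_i\).
By (J3), \(\one_A-\one_B = f_1+f_2\) with \(f_i \in J(U_i)\). The function
\[k = \one_{A_1}-\one_{B_1}-f_1 = f_2-\one_{A_2}+\one_{B_2}\]
belongs to \(C(U_1 \cap U_2)\). If \(\nu(P_1) < \infty\), then \(\nu(k) = \nu(A_1
\setminus P_1)-\nu(B_1 \setminus P_1)\) by (J2). So Corollary~\ref{cor:two}
applies to \(P_1,A_1,B_1\) and the types \(\tau(k^+),\tau(k^-)\). It gives \(P_1'
\subset P_1\) with \(HP_1' = U_1\), and sets \(C \subset A_1 \setminus P_1'\) and
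\(D \subset B_1 \setminus P_1'\) with
\[\tau(k^+) = e+\tau(C), \qquad \tau(k^-) = e+\tau(D).\]
These equalities show that \(C \cup D \subset U_1 \cap U_2\) and
\(\tau(k^++\one_D) = \tau(k^-+\one_C)\). By (J1), the function \(j =
k-\one_C+\one_D\) lies in both \(J(U_1)\) and \(J(U_2)\). Put
\[A_1' = A_1 \setminus C, \quad B_1' = B_1 \setminus D, \quad
A_2' = A_2 \cup C, \quad B_2' = B_2 \cup D.\]
Then \(\one_{A_1'}-\one_{B_1'} = f_1+j \in J(U_1)\) and \(\one_{A_2'}-\one_{B_2'}
= f_2-j \in J(U_2)\), so both triples are frames.
\end{proof}

\begin{lemma}\label{lem:shrink}
For every frame \((A,B,P)\) there is a frame \((A',B',P')\) such that \(A' \cup B'
\subset P\) and \(\tau(A \setminus A') = \tau(B \setminus B')\).
\end{lemma}
\begin{proof}
By (J2), \(\nu(A \setminus P) = \nu(B \setminus P)\) whenever \(\nu(P) < \infty\).
Apply Corollary~\ref{cor:two} to these two types, with all three sets in its
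statement equal to \(P\). We obtain \(P' \subset P\) with \(HP' = HP\), and \(C,D
\subset P \setminus P'\) with \(\tau(A \setminus P) = e+\tau(C)\) and \(\tau(B
\setminus P) = e+\tau(D)\).

Put \(A' = P \setminus D\) and \(B' = P \setminus C\). Both \(A \setminus A'\) and
\(B \setminus B'\) have type \(e+\tau(C)+\tau(D)\). By (J1), \(\one_{A'}-\one_{B'}
\in J(HP)\), so \((A',B',P')\) is a frame.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
We first produce a frame. Choose a finite \(S \subset H\) with \(A \subset
S^{-1}B\). Apply Lemma~\ref{lem:greedy}(A) to the indicator functions of \(A
\setminus B\) and \(B \setminus A\). The parts removed from them are sets \(E
\subset A \setminus B\) and \(E' \subset B \setminus A\) of the same type. Put \(P
= (A \cap B) \cup E'\). If \(x \in A \setminus (B \cup E)\) and \(s \in S\) is
such that \(sx \in B\), then \(sx \in P\) by that lemma. Since also \(E \subset
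HE'\), we get \(HP = HA\). The set \((A \setminus E) \cup E'\) has the same type as
\(A\), so we may replace \(A\) by it. By (J1), \((A,B,P)\) is then a frame.

Let \(\F_0\) consist of this frame. Given a finite family \(\F_n\) of frames, apply
Lemma~\ref{lem:split} with \(\varepsilon = 2^{-n}\) to each of its members, and
then Lemma~\ref{lem:shrink} to each resulting frame. In this way each \((C,D,R)
\in \F_n\) gets finitely many \emph{children} \((C_i,D_i,R_i)\). The sets \(C_i
\cup D_i\) are pairwise disjoint subsets of \(R\) of diameter less than
\(2^{-n}\), and there is an orbit-preserving homeomorphism
\begin{equation}\label{eqn:piece}
C \setminus \bigcup_i C_i \longrightarrow D \setminus \bigcup_i D_i.
\end{equation}
Let \(\F_{n+1}\) be the family of all children.

Let \(A^n\) and \(B^n\) be the (disjoint) unions of the first and of the second
entries of the frames in \(\F_n\). Then \(A^{n+1} \cup B^{n+1} \subset A^n \cap
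B^n\), so the sequences \((A^n)\) and \((B^n)\) have the same intersection \(K\).
Define \(g\) as the identity on \(K\), and by the maps \eqref{eqn:piece} on each
\(A^n \setminus A^{n+1}\). This is an orbit-preserving bijection of \(A\) onto
\(B\), and it is continuous on the open set \(A \setminus K\).

For \((C,D,R) \in \F_n\) we have \(g(C) \subset D\). Indeed, \(C \cap K \subset R
\subset D\), and every other point of \(C\) is moved by the map \eqref{eqn:piece}
of this frame or of one of its descendants. The diameters of the sets \(D\) tend
to zero as \(n \to \infty\), so \(g\) is continuous at the points of \(K\) as
well. By compactness it is a homeomorphism.
\end{proof}

\begin{theorem}\label{thm:closure}
\(\overline{[H]} = \bigcap_{\nu \in \M(H)} \Aut(\nu)\).
\end{theorem}
\begin{proof}
Denote the right-hand side, which is a closed group, by \(H^*\). Let \(g \in [H]\),
\(A \in \B\) and \(\nu \in \M(H)\). The set \(A\) splits into countably many Borel
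sets, on each of which \(g\) agrees with a member of \(H\). If one of \(\nu(A)\),
\(\nu(gA)\) is finite, then \(\nu\) defines an invariant Radon measure on \(HA =
H(gA)\), and so \(\nu(gA) = \nu(A)\). Thus \(\overline{[H]} \subset H^*\).

Conversely, \eqref{eqn:sat} shows that \(H(gA) = HA\) for \(g \in H^*\) and \(A
\in \B\). Let \(J(U) \subset C(U)\) be generated by the functions
\(\one_A-\one_{gA}\), where \(g \in H^*\) and \(A \subset U\) is clopen. Then (J1)
holds because \(H \subset H^*\), and (J2) holds by the definition of \(H^*\).
Condition (J3) holds because a clopen subset of \(U \cup V\) splits into a clopen
subset of \(U\) and a clopen subset of \(V\).

Now let \(g \in H^*\) and let \(A_1,\ldots,A_n\) be a clopen partition of \(X\).
Theorem~\ref{thm:orbit} gives orbit-preserving homeomorphisms \(A_i \to gA_i\).
Together they form \(g' \in [H]\) with \(g'A_i = gA_i\) for all \(i\). Hence \(g
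\in \overline{[H]}\).
\end{proof}

\begin{remark}
So far amenability has been used only through Theorem~\ref{thm:known}(A). By
\cite[Theorem~B]{LMW}, that statement holds for every topologically amenable
action of a countable group on \(X\). So does Theorem~\ref{thm:closure}.
\end{remark}

\section{Homogeneity of universal measures}\label{sec:homo}

\begin{theorem}\label{thm:main}
The following conditions are equivalent:
\begin{enumerate}[\upshape(i)]
\item \(m\) is full and homogeneous, and \(\Aut(m) = \overline{[H]}\);
\item whenever \(A,B \in \B\) and \(m(A) = m(B)\), there is \(g \in [H]\) with
 \(gA = B\);
\item \textup{(U1)} and \textup{(U2)} hold.
\end{enumerate}
Moreover, \textup{(U1)} alone implies that \(m\) is full and \(\Aut(m) =
\overline{[H]}\).
\end{theorem}

One lemma is needed, to pass from functions to sets.

\begin{lemma}\label{lem:sets}
If \(U\) is open and invariant, \(f \in C(U)\) and \(m(f) = 0\), then there are
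clopen sets \(C,D \subset U\) with \(m(C) = m(D)\) and \(\tau(f^++\one_D) =
\tau(f^-+\one_C)\).
\end{lemma}
\begin{proof}
By \eqref{eqn:univ}, all finite invariant measures agree on \(f^+\) and \(f^-\).
Corollary~\ref{cor:two} with \(P = A = B = X\) gives \(\tau(f^+) = e+\tau(C)\) and
\(\tau(f^-) = e+\tau(D)\). All the assertions follow from these equalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under (U1), fullness follows from \eqref{eqn:sat}, and \(\Aut(m) \subset
\Aut(\nu)\) for all \(\nu \in \M(H)\). Since \(m \in \M(H)\),
Theorem~\ref{thm:closure} gives the last claim.

(i)\(\Rightarrow\)(ii). By fullness we may assume that \(A\) and \(B\) are proper.
The set \(\{g\colon gA = B\}\) is open and meets \(\Aut(m) = \overline{[H]}\), so
it meets \([H]\).

(ii)\(\Rightarrow\)(i). Condition (ii) gives homogeneity. It gives (U1) by
Theorem~\ref{thm:closure}, and the rest of (i) follows from the last claim.

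(ii)\(\Rightarrow\)(iii). It remains to prove (U2). Let \(U,V\) be open and
invariant. Each member of \(C(U \cup V)\) has the form \(k_1+k_2\) with \(k_1 \in
C(U)\) and \(k_2 \in C(V)\), and \(k_1\) is unique modulo \(C(U \cap V)\). So
\[\partial(k_1+k_2) = m(k_1)+G(U \cap V)\]
defines a homomorphism \(\partial\colon C(U \cup V) \to \R/G(U \cap V)\). Members
of \([H]\) preserve \(U\), \(V\) and \(m\), so they preserve \(\partial\). In
particular \(\partial\) takes equal values on equidecomposable functions.

Let \(t \in G(U) \cap G(V)\), say \(t = m(f_1) = m(f_2)\) with \(f_1 \in C(U)\)
and \(f_2 \in C(V)\). Apply Lemma~\ref{lem:sets} to \(f = f_1-f_2\). By (ii), \(D
= gC\) for some \(g \in [H]\), and hence \(\partial f =
\partial\one_C-\partial\one_D = 0\). But \(\partial f\) is the class of \(t\).
Thus \(t \in G(U \cap V)\). The other inclusion in (U2) is trivial.

(iii)\(\Rightarrow\)(ii). We claim that \(J(U) = \{f \in C(U)\colon m(f) = 0\}\)
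is a local family. Condition (J1) is clear. For (J2), take \(C\) and \(D\) from
Lemma~\ref{lem:sets}. Then \(\nu(f) = \nu(C)-\nu(D)\), which is zero by (U1). For
(J3), write \(f \in J(U \cup V)\) as \(f_1+f_2\) with \(f_1 \in C(U)\) and \(f_2
\in C(V)\). The number \(m(f_1) = -m(f_2)\) lies in \(G(U) \cap G(V)\). By (U2) it
equals \(m(k)\) for some \(k \in C(U \cap V)\). So \(f = (f_1-k)+(f_2+k) \in
J(U)+J(V)\).

If \(m(A) = m(B)\), then \(HA = HB\) by (U1) and \eqref{eqn:sat}, and the same is
true of the complements. Theorem~\ref{thm:orbit} gives orbit-preserving
homeomorphisms \(A \to B\) and \(X \setminus A \to X \setminus B\). Their union is
the required \(g\).
\end{proof}

\begin{remark}\label{rem:full}
For a single homeomorphism \(h\) of the Cantor space, fullness in (i) follows from
the other two properties. Suppose that they hold and that \(N \neq \varnothing\)
is a clopen null set. Split \(N\) into two non-empty clopen sets. Each of them is
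an image of \(N\) under \([h]\), so \(\nu(N) = 2\nu(N)\) for every invariant
\(\nu\). However, every non-empty subset of \(\Z\) has measure \(1\) for some
translation-invariant finitely additive measure on \(\Z\) \cite{R}. Transferring
such a measure to an orbit through \(N\), we get \(\nu\) with \(\nu(N) = 1\),
a contradiction.
\end{remark}

The next statement completes the proof of Theorem~\ref{thm:A}.

\begin{proposition}\label{pro:good}
If \(X\) is the Cantor space, then \(m\) is good iff the action is minimal and
uniquely ergodic.
\end{proposition}
\begin{proof}
Sufficiency is immediate from the comparison theorem \cite[Theorem~A(i)]{GL}, by
which \(\tau(A) \leq \tau(B)\) whenever \(\mu(A) < \mu(B)\) for all invariant
probability measures \(\mu\).

Assume that \(m\) is good. Let \(\mu\) be an invariant probability measure, let
\(A,C \in \B\) with \(C \neq \varnothing\), and put \(n = \lfloor
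m(A)/m(C)\rfloor\). Then \(A\) splits into \(n\) clopen sets of \(m\)-measure
\(m(C)\) and one set with the \(m\)-measure of a clopen subset of \(C\). By
\eqref{eqn:univ}, \(n\mu(C) \leq \mu(A) \leq (n+1)\mu(C)\). Comparing this with
the same estimate for \(X\) and letting \(m(C) \to 0\), we obtain \(\mu(A) =
m(A)\). So \(m\) is the only invariant probability measure. It is full, and by
amenability every non-empty closed invariant set carries an invariant probability
measure. Hence the action is minimal.
\end{proof}

\begin{corollary}\label{cor:ap}
Suppose that \(HA\) is closed for every \(A \in \B\). This is the case if \(H\) is
finitely generated and every orbit closure is minimal. Then \(m\) is full and
homogeneous, and \(\Aut(m) = \overline{[H]}\).
\end{corollary}
\begin{proof}
If \(H\) is finitely generated and all orbit closures are minimal, the relation
\(y \in \overline{Hx}\) is closed in \(X \times X\) \cite{AGW}. Then \(HA =
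\{x\colon \overline{Hx} \cap A \neq \varnothing\}\) is closed.

To check (U1), let \(m(A) = m(B)\). If \(B \not\subset HA\), then \(H(B \setminus
HA)\) is a non-empty closed invariant set. An invariant probability measure on it
vanishes on \(A\) but not on \(B\), contrary to \eqref{eqn:univ}. By symmetry \(HA
= HB\). If \(\nu\) is finite on \(A\) or on \(B\), its restriction to the clopen
set \(HA\) is a finite invariant measure. So \(\nu(A) = \nu(B)\).

To check (U2), let \(t = m(f_1) = m(f_2)\) with \(f_1 \in C(U)\) and \(f_2 \in
C(V)\). The set \(W = H\supp f_2\) is clopen, invariant and contained in \(V\). By
\eqref{eqn:univ}, the restriction of \(m\) to \(W\) annihilates \(f_1-f_2\). Hence
\(t = m(f_1\one_W) \in G(U \cap V)\).
\end{proof}

\begin{corollary}\label{cor:thin}
Let \(X\) be the Cantor space and let \(K\) be the support of \(m\). If \(K\) is
nowhere dense and the action on \(K\) satisfies \textup{(U1)} and \textup{(U2)},
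then \(m\) is homogeneous. Moreover, \(m\) is homogeneous for every uniquely
ergodic action.
\end{corollary}
\begin{proof}
Clearly \(m\) is universal for the action on \(K\). Let \(A,B \in \B\) be proper
with \(m(A) = m(B)\). Theorem~\ref{thm:main} gives an \(m\)-preserving
homeomorphism of \(K\) that sends \(A \cap K\) onto \(B \cap K\). A homeomorphism
between closed nowhere dense subsets of two Cantor spaces extends to
a homeomorphism of these spaces \cite{KR}. Applying this to \(A,B\) and to their
complements, we obtain a member of \(\Aut(m)\) that sends \(A\) onto \(B\).

For a uniquely ergodic action, \(K\) is minimal by amenability. If \(K\) has
an interior point, it is open. Its complement is then a closed invariant set
carrying no invariant probability measure, so \(K = X\). In either case \(m\) is
homogeneous.
\end{proof}

A uniquely ergodic action satisfies (U2), since \(G(U)\) is \(G(X)\) or \(\{0\}\)
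according as \(U\) contains or misses the minimal set \(K\). If the action is not
minimal, then (U1) fails. So (U1) does not follow from (U2), nor from
homogeneity.

\section{Subshifts with non-homogeneous universal measures}\label{sec:examples}

In this section \(H\) is generated by the shift \(h\). For a word \(w\), \([w]\)
denotes the set of sequences in which \(w\) starts at position \(0\).

\begin{example}\label{exm:shift}
The universal measure \(m\) of the full shift on \(\{0,1\}^{\Z}\) is not
homogeneous, although it is full.

The sets \([01]\) and \([10]\) have the same measure. Suppose that \(g \in
\Aut(m)\) maps the first onto the second. By \eqref{eqn:univ}, \(g\) preserves all
invariant probability measures, and hence every periodic orbit. Let \(z_n = 0\)
for \(n \leq 0\) and \(z_n = 1\) for \(n > 0\). The point \(z\) is a limit, as \(N
\to \infty\), of points with period word \(0^N1^N\), and also of points with
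period word \(0^N1^N01\). So the word formed by the coordinates \(-1,0,1,2\) of
\(g(z)\) occurs in both periodic sequences for large \(N\). Its middle letters are
\(10\). The only such word in the first sequence is \(1100\), while the second
contains only \(1101\) and \(0100\). This is a contradiction.
\end{example}

In the next example the obstruction is arithmetic. It is of a similar kind to
the obstructions to goodness found for stationary Bratteli diagrams in \cite{BK}.

\begin{example}\label{exm:three}
We construct a transitive subshift with exactly three ergodic probability measures
that satisfies (U1) but not (U2). By Theorem~\ref{thm:main}, its universal measure
is full and satisfies \(\Aut(m) = \overline{[h]}\), but it is not homogeneous.

\emph{The subshift.} Over the alphabet \(\{a,b,a',b',c\}\) put \(A_0 = a\), \(B_0
= b\), \(C_0 = c\) and
\[A_{n+1} = A_nA_nA_nB_n, \qquad B_{n+1} = A_nB_nB_nB_n, \qquad
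C_{n+1} = C_nC_nA_nC_nB_n'C_nC_n,\]
where a prime on a word means that all its letters are primed. Let \(X\) consist
of the two-sided sequences each of whose subwords occurs in some \(C_n\). This is
a Cantor space, as \(C_n\) can be followed by different letters. The sequences
without \(c\) form two disjoint subshifts \(Y\) and \(Y'\), generated by the words
\(A_n\) and \(B_n'\) respectively. Both come from a primitive substitution, so they
are minimal and have unique invariant probability measures \(\mu\) and \(\mu'\). By
symmetry of the substitution matrix, \(\mu[a] = \mu[b]\) and \(\mu'[a'] =
\mu'[b']\). Put \(Z = X \setminus (Y \cup Y')\).

For \(N \geq n \geq 1\), the word \(C_N\) consists of \(5^{N-n}\) blocks \(C_n\)
and of gaps without \(c\). The word \(cA_{n-1}c\) occurs in \(C_N\) exactly once
in each block and nowhere else. Hence, in any point of \(X\), the occurrences of
\(C_n\) do not overlap and they cover all letters \(c\). It follows that every
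orbit in \(Z\) is dense, so the open invariant sets are \(\varnothing\), \(Z\),
\(Z \cup Y\), \(Z \cup Y'\) and \(X\). It also follows that \([c]\) is a disjoint
union of \(5^n\) shifts of \([C_n]\).

\emph{Invariant measures.} Let \(N_n(w)\) be the number of occurrences of \(w\) in
\(C_n\). We have \(|C_n| = 3 \cdot 5^n-2 \cdot 4^n\) and \(N_{n+1}(w) \geq
5N_n(w)\). So
\[\rho[w] = \lim_{n \to \infty} 5^{-n}N_n(w)\]
defines an invariant measure \(\rho\) of total mass \(3\). The points whose zero
coordinate lies in an occurrence of \(C_n\) form a set of measure \(5^{-n}|C_n|
\to 3\). Thus \(\rho\) is concentrated on \(Z\).

Let \(\nu\) be invariant with \(\nu[c] < \infty\), and let \(w\) contain \(c\).
Every occurrence of \(w\) meets an occurrence of \(C_n\), so
\[5^{-n}N_n(w)\,\nu[c] \leq \nu[w] \leq 5^{-n}(N_n(w)+2|w|)\,\nu[c].\]
Hence \(\nu[w] = \nu[c]\,\rho[w]\). Every clopen subset of \(X\) contained in \(Z\)
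is a finite disjoint union of shifts of such cylinders. Consequently, every
invariant Radon measure on an open invariant set is a linear combination of
the restrictions of \(\rho\), \(\mu\) and \(\mu'\). In particular \(m =
\alpha\rho+\beta\mu+\beta'\mu'\), and \(\alpha > 0\) by \eqref{eqn:univ}.

\emph{Condition \textup{(U1)} holds.} If \(m(A) = m(B)\), then each of
\(\rho,\mu,\mu'\) agrees on \(A\) and \(B\). So these sets meet the same sets among
\(Z,Y,Y'\), and \(HA = HB\). A measure \(\nu \in \M(H)\) that is finite on \(A\)
or on \(B\) is a combination of \(\rho,\mu,\mu'\) on \(HA\). Hence \(\nu(A) =
\nu(B)\).

\emph{Condition \textup{(U2)} fails.} The word \(A_n\) has \(2^n\) more letters
\(a\) than letters \(b\). So \(d_n = N_n(a)-N_n(b)\) satisfies \(d_0 = 0\) and
\(d_{n+1} = 5d_n+2^n\), which gives \(\rho[a]-\rho[b] = 1/3\). In the same way
\(\rho[b']-\rho[a'] = 1/3\). Therefore
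\[\alpha/3 = m[a]-m[b] = m[b']-m[a'] \in G(Z \cup Y) \cap G(Z \cup Y').\]
Now let \(w\) contain \(c\). For large \(n\), the prefixes and suffixes of length
\(|w|\) of \(A_n\), \(B_n'\) and \(C_n\) do not depend on \(n\), and \(w\) does not
occur inside \(A_n\) or \(B_n'\). So \(N_{n+1}(w)-5N_n(w)\) is eventually equal to
an integer constant \(\kappa\). For large \(n\) we get
\[\rho[w] = 5^{-n}(N_n(w)+\kappa/4) \in \Z[1/10].\]
Thus \(G(Z) \subset \alpha\Z[1/10]\), and this group does not contain \(\alpha/3\).
\end{example}

\begin{remark}\label{rem:chain}
If \(B_n'\) is deleted from the recursion for \(C_n\), we obtain a transitive
non-minimal subshift whose open invariant sets are \(\varnothing \subset Z \subset
X\). Then (U2) is trivial, and (U1) is verified as above. The universal measure of
this subshift is therefore homogeneous, with automorphism group
\(\overline{[h]}\).
\end{remark}

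\section{Non-amenable groups and supersolid measures}\label{sec:super}

From now on \(X\) is the Cantor space. Niemiec asked for necessary or sufficient
conditions for the automorphism group of a supersolid probability measure to be of
the form \(\overline{[h]}\) with \(h\) minimal \cite[Problem~7.12]{N}.
A condition that is both necessary and sufficient follows quickly from \cite{GL}.

\begin{proposition}\label{pro:converse}
Let \(\mu\) be a supersolid probability measure. Then \(\Aut(\mu) =
\overline{[h]}\) for some minimal homeomorphism \(h\) iff \(\Aut(\mu)\) has
a countable amenable subgroup \(H\) all of whose invariant probability measures
are \(\Aut(\mu)\)-invariant.
\end{proposition}
\begin{proof}
For necessity take the group generated by \(h\). Conversely, all invariant
probability measures of such an \(H\) are full, so by amenability \(H\) acts
minimally. By \cite[Theorem~C(ii)]{GL}, some minimal homeomorphism \(h\) has
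the same invariant probability measures. By Theorem~\ref{thm:closure},
\(\overline{[h]}\) is the group preserving all of them. This group is
\(\Aut(\mu)\), since \(\mu\) is one of them.
\end{proof}

The condition is not automatic, and amenability cannot be dropped from
Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:nonamenable}
\begin{enumerate}[\upshape(A)]
\item There is a supersolid probability measure \(m\) that is not good and is
 the only invariant probability measure of a countable group acting minimally.
 The group \(\Aut(m)\) is not of the form \(\overline{[h]}\) for any minimal
 homeomorphism \(h\).
\item There is a minimal uniquely ergodic action of a countable group whose
 invariant measure is not homogeneous, although it satisfies \textup{(U1)} and
 \textup{(U2)}.
\end{enumerate}
\end{theorem}

We follow the method by which Boldrini and Prasad \cite{BP} obtained minimal
actions without comparison. Refinements are adjoined freely to a monoid, as in
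the work of Wehrung \cite{W}, and the result is realised by clopen sets. Here we
also have to control the real values of the measure. Call \((Q,s,M)\)
\emph{admissible} if \(Q\) is a countable Abelian group, \(s\colon Q \to \R\) is
a homomorphism, and \(M \subset Q\) is a submonoid that contains \(\{s \geq 3\}\)
and satisfies \(s > 0\) on \(M \setminus \{0\}\).

\begin{lemma}\label{lem:free}
Every admissible triple \((Q_0,s,M_0)\) extends to an admissible triple
\((Q,s,M)\) such that:
\begin{itemize}
\item \(M\) has refinement, and each non-zero element of \(M\) is a sum of two
 non-zero elements;
\item \(M \cap Q_0 = M_0\) and \(s^{-1}(s(Q_0)) = Q_0\).
\end{itemize}
\end{lemma}
\begin{proof}
Let \((Q_n,s,M_n)\) be admissible, and let \(a_1+a_2 = b_1+b_2\) be an equality
between non-zero elements of \(M_n\). Put \(Q_{n+1} = Q_n \oplus \Z t\). Choose
\(s(t)\) outside the \(\Q\)-linear span of \(s(Q_n)\) so that
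\[\max\{0,s(b_1)-s(a_2)\} < s(t) < \min\{s(a_1),s(b_1)\}.\]
This interval is non-empty, because \(s(b_1)-s(a_2) = s(a_1)-s(b_2)\). Let
\(M_{n+1}\) be generated by \(M_n\), the set \(\{s \geq 3\}\) and the four elements
\[t, \qquad a_2-b_1+t, \qquad a_1-t, \qquad b_1-t.\]
The new triple is admissible, and these four elements refine the given equality.

Let \(x \in M_{n+1} \cap Q_n\). If \(s(x) \geq 3\), then \(x \in M_n\). Otherwise
\(x\) is an element of \(M_n\) plus a sum of the four new elements, in which \(t\)
and \(-t\) occur equally often. These terms can be paired, and each pair adds up to
one of \(a_1,a_2,b_1,b_2\). So again \(x \in M_n\). By the choice of \(s(t)\), no
element of \(Q_{n+1} \setminus Q_n\) is mapped into \(s(Q_n)\).

Repeat this step countably many times, so that every equality which arises is
eventually treated, and take the union. The equality \(a+a = a+a\) takes care of
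splitting \(a\) into two non-zero summands.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonamenable}]
Let \((Q,s,M)\) be as in Lemma~\ref{lem:free}, and let \(u \in M \setminus \{0\}\).
The monoid \(M\) is a countable refinement monoid in which \(a+b = 0\) forces \(a
= b = 0\). By Dobbertin's theorem \cite[Theorem~3.4]{D}, there is a countable
Boolean algebra with an \(M\)-valued measure \(\lambda\) of total mass \(u\) such
that:
\begin{itemize}
\item \(\lambda\) vanishes only at the zero element;
\item if \(\lambda(A) = a+b\) with \(a,b \in M\), then \(A\) splits into two parts
 of measures \(a\) and \(b\).
\end{itemize}
This algebra has no atoms, so we identify it with \(\B\). By a back-and-forth
argument (see \cite[Theorem~2.5]{N}), clopen sets with the same value of
\(\lambda\) lie in one orbit of \(\Aut(\lambda)\). The same is then true for
a countable dense subgroup \(H\) of \(\Aut(\lambda)\).

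Below, \(\leq\) is the algebraic order of \(M\). If \(A \neq \varnothing\), then
\(u \leq n\lambda(A)\) for large \(n\), since \(M \supset \{s \geq 3\}\). By
refinement, \(X\) splits into clopen sets each of which has the measure of
a subset of \(A\). Hence \(HA = X\), and \(H\) acts minimally.

An \(H\)-invariant probability measure has the form \(\phi \circ \lambda\), where
\(\phi\) is additive on \(\{a \in M\colon a \leq u\}\). Each element of \(M\) is
a sum of such elements, and any two such sums have a common refinement. So \(\phi\)
extends to an additive map \(M \to [0,\infty)\). If \(s(a) < s(b)\), then \(na \leq
nb\) for large \(n\), and therefore \(\phi(a) \leq \phi(b)\). Applying this to
multiples of \(a\) and \(u\) gives \(\phi(a) = s(a)/s(u)\). Thus \(m = (s \circ
\lambda)/s(u)\) is the only \(H\)-invariant probability measure. Conditions (U1)
and (U2) hold by minimality.

(A) Start with \(Q_0 = \Z\), \(s\) the inclusion and \(M_0 = \N \setminus \{1\}\),
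and take \(u = 5\). Then \(s\) is one-to-one on \(Q\), so \(m\) is homogeneous and
\(\Aut(m) = \Aut(\lambda)\). Hence \(m\) is supersolid. It takes the values \(2/5\)
and \(3/5\) but not \(1/5\), so it is not good. If \(\Aut(m) = \overline{[h]}\)
with \(h\) minimal, then every \(h\)-invariant probability measure is
\(H\)-invariant. So \(h\) is uniquely ergodic and \(m\) is good by
Proposition~\ref{pro:good}, a contradiction.

(B) Start with \(Q_0 = \Z^2\) and \(s(x,y) = x\). Let \(M_0\) be generated by
\((1,0)\), \((2,1)\) and \(\{s \geq 3\}\), and take \(u = (4,1)\). There is
a clopen partition \(X = A_1 \sqcup A_2 \sqcup B\) with \(\lambda(A_1) =
\lambda(A_2) = (1,0)\) and \(\lambda(B) = (2,1)\). Then \(m(A_1 \cup A_2) = m(B) =
1/2\). If \(m\) were homogeneous, \(B\) would split into two clopen sets of
\(m\)-measure \(1/4\). By Lemma~\ref{lem:free}, the only \(a \in M\) with \(s(a) =
1\) is \((1,0)\). So we would get \(\lambda(B) = (2,0)\), which is false.
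\end{proof}

Two questions are left open by our results.

\begin{problem}
Describe the homeomorphisms of the Cantor space for which \textup{(U1)} fails but
the universal measure is homogeneous.
\end{problem}

\begin{problem}
Does every countable non-amenable group have an action on the Cantor space for
which the formula in Theorem~\ref{thm:closure} fails?
\end{problem}

\end{document}
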